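# Critical points and dominated splittings: a proof by one weighted maximum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crovisier and Pujals proved that a compact invariant set of a surface diffeomorphism has a dominated splitting if and only if it contains no critical point, provided every power of the map is "far from homotheties". We give a short proof from the definitions, without that hypothesis. Maximizing a weighted length along a finite orbit segment produces the invariant directions together with their uniform exponential estimates. We also prove their conjecture that dissipation alone implies the far-from-homotheties property outside the basins of sinks.

## 1. Statements and earlier work

Let $f$ be a $C^1$ diffeomorphism of a closed Riemannian surface $M$, and let $\Lambda=f(\Lambda)$ be compact. For a unit vector $v\in T_xM$ and $n\in\mathbb Z$, put
$$g^n(v)=\frac{|\det D_xf^n|}{|D_xf^n\,v|^2}.$$
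This is the modulus of the derivative at $v$ of the action of $D_xf^n$ on directions. Following [CP], call $v$ *critical* if $g^n(v)\ge1$ for all $n\in\mathbb Z$. The *critical set* $\operatorname{Crit}(f,\Lambda)$ consists of the points of $\Lambda$ that carry a critical vector.

A *dominated splitting* is a $Df$-invariant decomposition $T_\Lambda M=E\oplus F$ into continuous line bundles such that, for some $D>0$ and $0<\lambda<1$,
$$\|Df^n|_{E_x}\|\le D\lambda^n\,\|Df^n|_{F_x}\|\qquad(x\in\Lambda,\ n\ge0).\tag{1}$$
Remark 1 below recovers the one-step form of this inequality used in [CP].

**Theorem A.** *The set $\Lambda$ has a dominated splitting if and only if $\operatorname{Crit}(f,\Lambda)=\emptyset$.*

The map $f|_\Lambda$ is *far from homotheties* if, for some $\delta\in(0,1)$, no unit vector $v$ over $\Lambda$ satisfies
$$(1-\delta)^n<g^n(v)<(1+\delta)^n\qquad\text{for all } n\ge1.\tag{2}$$
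A *sink* is a periodic orbit whose eigenvalues have modulus less than $1$.

**Theorem B.** *Suppose that $b=\max_\Lambda|\det Df|<1$. Let $\Lambda'$ be the set of points of $\Lambda$ that lie in the basin of no sink. Then $f^p|_{\Lambda'}$ is far from homotheties for every $p\ge1$.*

### Earlier results

Pujals and Rodriguez Hertz [PRH] introduced critical points as the obstruction to domination in dissipative surface dynamics. Valenzuela-Henríquez [V] treated the holomorphic case, adapting an argument of Crovisier.

With the definition above, Crovisier and Pujals [CP, Theorem 1] proved Theorem A assuming that $f^p|_\Lambda$ is far from homotheties for all $p\ge1$. To verify that assumption, they proved Theorem B under the stronger condition
$$\sqrt b\,\max_\Lambda\|Df\|+2b<\tfrac12$$
[CP, Theorem 2]. They conjectured that $b<1$ suffices [CP, §5.1].

There is also an older line of work. Once $Df$ is normalized to preserve area, a critical vector has a bounded orbit. The relation between bounded orbits and hyperbolicity goes back to Sacker and Sell [SS], Selgrade [S] and Mañé [M]; see also [CI].

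In particular, the following is known. A continuous cocycle of $2\times2$ matrices with $|\det|=1$, over a homeomorphism of a compact metric space, is uniformly hyperbolic if and only if no unit vector has all its iterates of length at most $1$. Elementary proofs were given by Damanik, Fillman, Lukic and Yessen [DFLY, Theorem 1.2], and for $\mathrm{SL}(2,\mathbb R)$ by Zhang [Z], who credits a course of Avila. Apart from the normalization and the triviality of the bundle, this is Theorem A.

### What is new

The statement of Theorem A, including the absence of an extra hypothesis, is therefore essentially classical. The contributions of this note are:

1. The proof of Theorem A in §2. It uses only compactness and linear algebra in the plane, and quotes no dynamical result. Section 3 compares it with the earlier proofs.
2. Theorem B, which settles the conjecture of [CP] and contains their Theorem 2. Its proof, in §4, is independent of §2.

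## 2. Proof of Theorem A

Define a continuous bundle automorphism $A$ of $T_\Lambda M$ by
$$Av=|\det D_xf|^{-1/2}\,D_xf\,v\qquad(v\in T_xM).$$
Write $\|A^j\|$ for the maximum over $\Lambda$ of the operator norms of $A^j$ on the fibres. The map $A$ preserves area, and $g^n(v)=|A^nv|^{-2}$. Hence
$$\text{a unit vector } v \text{ is critical}\iff |A^nv|\le1\ \text{ for all } n\in\mathbb Z.$$
Scalar factors cancel in (1), so we may replace $Df$ by $A$ there.

### No critical point implies domination

**Step 1: a finite window.** For $N\ge1$, let
$$K_N=\{w\in T_\Lambda M:\ |w|=1,\ \ |A^jw|\le2^{|j|/N}\text{ for all }|j|\le N\}.$$
These compact sets decrease with $N$. Their intersection is the set of critical vectors, which is empty. Fix $N$ with $K_N=\emptyset$, and put
$$\mu=2^{1/N},\qquad C=\mu^N\max_{|j|\le N}\|A^j\|.$$

**Step 2: the weighted maximum.** *At every $x\in\Lambda$ there are unit vectors $e,u\in T_xM$ such that*
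$$|A^ke|\le C\mu^{-k}\quad\text{and}\quad|A^{-k}u|\le C\mu^{-k}\qquad(k\ge0).\tag{3}$$

Let $n\ge1$. Since $A^{2n}$ preserves area, some unit vector $v=v_n\in T_xM$ satisfies $|A^{2n}v|\le1$. Put $d(k)=\min(k,2n-k)$, and let $m$ be an index maximizing
$$\mu^{d(k)}\,|A^kv|,\qquad 0\le k\le2n.$$
If $d(m)\ge N$, then for every $|j|\le N$ the index $m+j$ lies in $[0,2n]$, and maximality gives
$$|A^{m+j}v|\le\mu^{d(m)-d(m+j)}|A^mv|\le\mu^{|j|}|A^mv|.$$
This puts $A^mv/|A^mv|$ in the empty set $K_N$.

So $d(m)<N$. Then $A^mv$ is the image of $v$ or of $A^{2n}v$ under some $A^j$ with $|j|<N$. Both of these vectors have length at most $1$, so the maximum is at most $C$. In particular,
$$|A^kv_n|\le C\mu^{-k}\qquad(0\le k\le n).$$
Take for $e$ any limit point of $(v_n)$. The same argument for $A^{-1}$, which has the same $K_N$ and $C$, gives $u$.

**Step 3: the splitting.** Define
$$E_x=\{v\in T_xM:\ \lim_{k\to+\infty}|A^kv|=0\},\qquad F_x=\{v\in T_xM:\ \lim_{k\to-\infty}|A^kv|=0\}.$$
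These are invariant families of linear subspaces, with $e\in E_x$ and $u\in F_x$.

The orbit of a nonzero vector of $E_x\cap F_x$ would have a longest element, and that element, normalized, would be critical. Hence $E_x\cap F_x=\{0\}$. Since $T_xM$ is a plane, it follows that $E_x=\mathbb Re$, $F_x=\mathbb Ru$ and $T_xM=E_x\oplus F_x$.

If $x_i\to x$, every limit of unit vectors of $E_{x_i}$ satisfies the first inequality in (3), and so lies in $E_x$. Thus $E$ is continuous, and likewise $F$. Finally, (3) at $x$ and at $f^n(x)$ gives
$$\frac{\|A^n|_{E_x}\|}{\|A^n|_{F_x}\|}=\|A^n|_{E_x}\|\cdot\|A^{-n}|_{F_{f^n(x)}}\|\le C^2\mu^{-2n},$$
which is (1).

### Domination implies no critical point

Assume (1). Let $e\in E_x$ and $u\in F_x$ be unit vectors, spanning a parallelogram of area $a>0$. By area preservation,
$$a\le|A^ne|\,|A^nu|\le D\lambda^n|A^nu|^2\qquad(n\ge0),$$
so $|A^nu|\to\infty$. For $t\ne0$ it follows that
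$$|A^n(se+tu)|\ge\bigl(|t|-|s|D\lambda^n\bigr)\,|A^nu|\longrightarrow\infty.$$
A critical vector at $x$ must therefore lie in $E_x$. By invariance, (1) also holds for $f^{-1}$ with $E$ and $F$ exchanged, so the vector must also lie in $F_x$. This is impossible. ∎

**Remark 1 (one-step domination).** In [CP], domination is written as $\|Df|_E\|/\|Df|_F\|<\lambda<1$, an inequality which as usual refers to an adapted metric. It implies (1), since all Riemannian metrics on $M$ are equivalent.

To obtain it for the splitting constructed above, declare $E\perp F$ and set
$$|v|_*^2=\sum_{k\ge0}|A^kv|^2\ \text{ on }E,\qquad|v|_*^2=\sum_{k\ge0}|A^{-k}v|^2\ \text{ on }F.$$
By (3), this is a continuous metric on $T_\Lambda M$. We have $|Av|_*^2=|v|_*^2-|v|^2$ on $E$ and $|Av|_*^2=|v|_*^2+|Av|^2$ on $F$. The one-step ratio is therefore less than $1$, uniformly by compactness. This persists when the metric is extended to $M$ and approximated by a smooth one.

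**Remark 2 (other cocycles).** The proof never uses that $A$ comes from a derivative. It applies to any continuous automorphism of a real or complex rank-two vector bundle, with a continuous inner product, over a compact metric space. In the complex case, "area" means the modulus of the determinant in an orthonormal basis. In particular, it reproves the criterion of [DFLY] and [Z] quoted in §1.

## 3. Comparison with earlier proofs

**The proof in [CP].** It first produces vectors with one-sided bounds. It then establishes a domination criterion adapted from [PRH], using the far-from-homotheties hypothesis. Finally it joins a backward orbit segment to a forward one and takes a double limit. Pliss's lemma is used twice. The proof above needs neither the criterion, nor Pliss's lemma, nor the hypothesis.

**The proofs in [DFLY] and [Z].** These first deduce uniform exponential growth of the norms of the matrix products, and then prove Yoccoz's criterion [Y] that such growth implies hyperbolicity. That requires showing that the most contracted singular directions converge, that their limits are invariant, that the two limits are distinct, and that they are exponentially contracted. Distinctness uses a further argument with a nearly optimal growth rate. The proof above bypasses the growth criterion and makes no estimate on angles.

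**The classical bounded-orbit argument.** The shortest earlier route I know is to specialize the standard argument of that theory (cf. [SS, M, CI]) to area-preserving cocycles. Once bounded orbits are excluded, it has four parts:

1. A compactness argument gives $|A^kv|\le K(|v|+|A^nv|)$ for $0\le k\le n$.
2. A second compactness argument gives a uniform time after which every forward-bounded vector is halved.
3. Iteration turns this into an exponential estimate.
4. A limit of finite orbit segments shows that the stable and unstable spaces are large enough.

Our proof keeps the limit in part 4. It replaces parts 1–3 by the observation that $K_N=\emptyset$ and the choice of one index $m$. The exponential rate is already in the weight, so no iteration or separate uniformity argument is needed. The constants are explicit in terms of $N$ and $A$.

**Sources of the ingredients.** Exponential weights are a standard way to prove decay, as in the Combes–Thomas method [CT]. Estimates from both ends of an interval, and their relation to growth in a finite window, are familiar in the theory of exponential dichotomies [C, P]. Area preservation is used to find a non-expanded vector in [DFLY] and, in projective form, in [CP]. An unweighted extremal index is used in [CP, §2] to find a critical point on an orbit of tangency. The simplification here comes from applying the weight $\mu^{\min(k,2n-k)}$ directly to the orbit of a non-expanded vector.

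## 4. Proof of Theorem B

Basins of sinks are open and invariant, so $\Lambda'$ is compact and invariant. Each $f^p$ satisfies the hypothesis of the theorem and defines the same set $\Lambda'$. It therefore suffices to treat $p=1$.

Suppose that $f|_{\Lambda'}$ is not far from homotheties. For each $\delta$, choose a unit vector over $\Lambda'$ satisfying (2), and take a limit point as $\delta\to0$. We obtain $x\in\Lambda'$ and $v\in T_xM$ with
$$|A^nv|=1\qquad\text{for all }n\ge0.$$

Complete each $A^nv$ to an orthonormal basis of $T_{f^n(x)}M$. Since $A$ preserves area, its matrices in these bases have the form
$$\begin{pmatrix}1&t_n\\0&\pm1\end{pmatrix},\qquad|t_n|\le\|A\|.$$
A product of $q$ such matrices has the same form, with upper right entry of modulus at most $q\|A\|$. Consequently,
$$\|D_{f^n(x)}f^q\|\le b^{q/2}\,(1+q\|A\|)\qquad(n\ge0,\ q\ge1).$$
Since $b<1$, we can fix $q$ so that the right side is at most $1/4$. Put $h=f^q$ and $x_i=h^i(x)$ for $i\ge0$.

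The function $y\mapsto\|D_yh\|$ is uniformly continuous on the compact surface $M$. So for small $r>0$, all the closed balls $B_i=\overline B(x_i,r)$ are geodesically convex and satisfy $\|Dh\|\le1/2$ on $B_i$. Then $h$ is $\frac12$-Lipschitz on $B_i$ and maps it into $\overline B(x_{i+1},r/2)\subset B_{i+1}$.

By compactness, there are $i<j$ with $\operatorname{dist}(x_i,x_j)\le r/2$. Then
$$h^{j-i}(B_i)\subset\overline B(x_j,r/2)\subset B_i,$$
and $h^{j-i}$ is a contraction of $B_i$ whose derivative has norm at most $1/2$. Its fixed point belongs to a sink of $f$ whose basin contains $x_i$, and hence $x$. This contradicts $x\in\Lambda'$. ∎

The conclusion passes to invariant subsets of $\Lambda'$. It therefore also holds if the basins of non-hyperbolic attracting periodic orbits are removed as well.
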